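\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\td}{td}

\title[Bricks over one-point extensions]{Constructing Families of Bricks over One-Point Extensions using Torsion Depth}
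\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The second brick-Brauer--Thrall conjecture predicts that an algebra with infinitely many bricks has infinitely many bricks of a single dimension. Q.~Wang conjectured a numerical form of this statement for the one-point extension of a brick-finite algebra by a module $E$, in the case where only finitely many indecomposables receive a nonzero map from $E$. We prove Wang's conjecture and extend it to triangular matrix algebras. The proof bounds the length of chains of torsion submodules in $\tau$-rigid modules, and shows that no such bound can hold in a counterexample.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{brick} over a finite-dimensional algebra $A$ is a module whose only endomorphisms are the scalars; the ground field $k$ is always algebraically closed. Bricks control much of the structure of the module category. For instance, $A$ is \emph{brick-finite}, meaning that it has finitely many bricks up to isomorphism, exactly when it has finitely many torsion classes \cite{DIJ19}. The usual way to show that an algebra is not brick-finite is to exhibit a one-parameter family of bricks. The \emph{second brick-Brauer--Thrall conjecture} of \cite{Mou22,STV21} asserts that this is always possible:
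\begin{equation}\label{eq:bBT}
  \text{$A$ is brick-infinite}\quad\Longrightarrow\quad
  \text{$A$ has infinitely many bricks of some dimension.}
\end{equation}

The conjecture is closely tied to the fan of $g$-vectors. An algebra is brick-infinite if and only if some real vector lies outside this fan \cite{Asa21}, and Demonet asked whether the vector can be chosen integral \cite[Question~3.49]{Dem17}. Mousavand and Paquette recently showed that an integral vector outside the fan gives infinitely many bricks of one dimension \cite{MP26}. The remaining difficulty is therefore to rule out a fan which misses only irrational rays.

One-point extensions are a natural test case, because their bricks are parametrised by Grassmannians. Wang \cite{Wan26} used this description to give a numerical condition which produces a family of bricks. He conjectured that, under a finiteness assumption, this condition detects all brick-infinite extensions of brick-finite algebras, and verified this for one family of examples.

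The aim of this paper is to prove Wang's conjecture. We deduce it from a criterion for brick-finiteness which is valid for every finite-dimensional algebra.

\subsection{One-point extensions}

Let $B$ be an algebra and $E$ a $B$-module. A module over the one-point extension $B[E]$ consists of a $B$-module $N$, a vector space $L$ and a linear map $L\to\Hom_B(E,N)$. We say that it has \emph{type} $(N,\dim L)$, and that it is \emph{mixed} if $N$ and $L$ are both nonzero. An indecomposable $B$-module $N$ is \emph{$E$-visible} if $\Hom_B(E,N)\neq0$, and $B$ is \emph{$E$-visible finite} if there are finitely many such modules.

A dimension count shows that the type $(N,\ell)$ of a mixed brick satisfies
\begin{equation}\label{eq:admissible}
  \dim\End_B(N)-1\ \leq\ \ell\cdot\big(\dim\Hom_B(E,N)-\ell\big).
\end{equation}
A pair $(N,\ell)$ satisfying \eqref{eq:admissible}, with $N$ a nonzero sum of $E$-visible modules and $\ell\geq1$, is called \emph{admissible}. It is \emph{strict} if the inequality is strict, and \emph{realized} if it is the type of a brick. The following is \cite[Conjecture~4.13]{Wan26}, written in our notation.

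\begin{introthm}[Theorem~\ref{thm:wang}]\label{intro:A}
Let $B$ be brick-finite and $E$-visible finite. If $B[E]$ is brick-infinite, then there is a realized strict admissible pair, and it is the type of infinitely many non-isomorphic bricks.
\end{introthm}

We make no assumption on the quiver of $B$, which may have loops and oriented cycles, or on its relations, global dimension or representation type. The argument also allows the added vertex to be replaced by a second algebra.

\begin{introthm}[Theorem~\ref{thm:triangular}]\label{intro:B}
Let $E$ be a $B$-$C$-bimodule. Suppose that there are only finitely many indecomposable $B$-modules $N$ with $\Hom_B(E,N)\neq0$, and only finitely many indecomposable $C$-modules $L$ with $E\otimes_CL\neq0$. If \eqref{eq:bBT} holds for $B$ and for $C$, then it holds for
\[
  \Lambda=\begin{pmatrix}B&E\\0&C\end{pmatrix}.
\]
\end{introthm}

\subsection{Torsion depth}

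A chain of torsion classes $\cT_0\subset\dots\subset\cT_m$ cuts out a chain of submodules $t_0U\subset\dots\subset t_mU$ in any module $U$. We define the \emph{torsion depth} $\td A$ as the supremum of the number of strict inclusions in such a chain, taken over all chains of torsion classes and all $\tau$-rigid modules $U$.

\begin{introthm}[Theorem~\ref{thm:criterion}]\label{intro:C}
An algebra is brick-finite if and only if it has finite torsion depth and finitely many bricks in each dimension.
\end{introthm}

To prove this we approach a vector $\theta$ outside the fan by an increasing sequence of rational vectors. Each of them determines a torsion class, and thereby a piecewise quadratic function which computes $\dim\Hom(U,U/tU)$ from the $g$-vector of $U$. Finite torsion depth forces one of these functions to vanish at $\theta$. The radical of a rational quadratic form then supplies rational zeros near $\theta$, which leads to a contradiction.

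The closest earlier argument is the \emph{$\tau$-convergence} method of Mousavand and Paquette, see \cite[\S1]{MP26} and the references there. It produces an integral vector outside the fan from a sequence of $\tau$-rigid modules whose endomorphism algebras grow subquadratically. They show that such a sequence need not exist. We use the torsion-free quotients $U/tU$ in place of the modules $U$ themselves.

\subsection{Further questions}

We do not prove \eqref{eq:bBT} for all algebras, nor for all one-point extensions. In Theorem~\ref{intro:A} the assumption on visible modules is needed to bound the torsion depth, and we do not know whether such a bound holds without it. By Theorem~\ref{intro:C}, the general conjecture is equivalent to the finiteness of $\td A$ for all algebras with finitely many bricks in each dimension.

Our proof also gives no bound on the size of the smallest realized strict pair. Such a bound would turn Theorem~\ref{intro:A} into an explicit finite test.

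\section{Preliminaries}

All algebras and modules are finite-dimensional over $k$, modules are left modules, and we count them up to isomorphism. We write $\hom(M,N)=\dim\Hom_A(M,N)$. The summands of finite sums of copies of $M$ form the category $\add M$, and their quotients form $\Fac M$.

\subsection{Weights and presentations}

Let $K=K_0(\proj A)$ and $K_\R=K\otimes\R$. We call the elements of $K_\R$ \emph{weights}, and view them as linear forms on $K_0(\modu A)_\R$ via $[P](M)=\hom(P,M)$. We write $\eta<\theta$ if $\eta(S)<\theta(S)$ for every simple module $S$.

A \emph{presentation} of class $g\in K$ is a map $p\colon P_1\to P_0$ of projective modules with $g=[P_0]-[P_1]$. We put $C_p=\coker p$ and $Z_p=\ker\nu p$, where $\nu$ is the Nakayama functor. The duality $\Hom(P,M)^*\cong\Hom(M,\nu P)$ identifies the cokernel of $\Hom(p,M)$ with $\Hom(M,Z_p)^*$. Hence for every module $M$
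\begin{equation}\label{eq:weight}
  g(M)=\hom(C_p,M)-\hom(M,Z_p).
\end{equation}
The presentation is \emph{rigid} if $\Hom(C_p,Z_p)=0$, that is, if it is a two-term presilting complex. A weight $g\in K$ is \emph{rigid} if it is the class of a rigid presentation.

The cokernels of rigid presentations are the \emph{$\tau$-rigid} modules. Up to homotopy, a rigid presentation $p$ is the direct sum of the minimal presentations of the indecomposable summands of $C_p$ and of presentations $P\to0$ with $P$ indecomposable \cite{AIR14}. The classes of these summands span a closed polyhedral cone in $K_\R$, and these cones form the \emph{$g$-fan} of $A$.

\subsection{Torsion classes}

A \emph{torsion class} is a class $\cT$ of modules closed under quotients and extensions. Every module $M$ has a largest submodule $tM$ in $\cT$. The quotient $M/tM$ is \emph{torsion-free}, meaning that $\Hom(\cT,M/tM)=0$. We use the following two results.

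\begin{thm}[{\cite{AS81}, \cite{AIR14}}]\label{thm:AS}
A module $U$ is $\tau$-rigid if and only if $\Ext^1(U,\Fac U)=0$. In this case $\Fac U$ is a torsion class, and it contains only finitely many indecomposables $X$ with $\Ext^1(X,\Fac U)=0$.
\end{thm}

\begin{thm}[{\cite{DIJ19}, \cite[Theorem~4.7]{Asa21}}]\label{thm:DIJ}
The following are equivalent:
\begin{enumerate}
\item $A$ is brick-finite;
\item $A$ has finitely many indecomposable $\tau$-rigid modules;
\item $A$ has finitely many torsion classes;
\item the $g$-fan of $A$ covers $K_\R$.
\end{enumerate}
\end{thm}

For a weight $\eta$, let $\cT_\eta$ be the class of modules all of whose nonzero quotients $N$ satisfy $\eta(N)>0$. It is unchanged by positive rescaling of $\eta$, and $\eta<\theta$ implies $\cT_\eta\subset\cT_\theta$. The next lemma is known, see \cite{BST19,Yur18} for the first part and \cite{Fei23} for the second.

\begin{lem}\label{lem:rigid}
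Let $p$ be a rigid presentation of class $g$, and let $U=C_p$. Then $\Fac U=\cT_g$, and for every module $M$
\[
  \hom(U,M)=\max\{\,g(M')\mid M'\subset M\text{ a submodule}\,\}.
\]
\end{lem}
\begin{proof}
If $N\in\Fac U$ then $\Hom(N,Z_p)=0$, so \eqref{eq:weight} gives
\begin{equation}\label{eq:fac}
  g(N)=\hom(U,N)\qquad\text{for }N\in\Fac U.
\end{equation}
This is positive for $N\neq0$, so $\Fac U\subset\cT_g$. Let $tM$ be the torsion submodule of $M$ for $\Fac U$. Then $g(M/tM)\leq0$ by \eqref{eq:weight}, so $M\in\cT_g$ forces $M=tM$. This proves the first claim. For the second, \eqref{eq:weight} gives $g(M')\leq\hom(U,M')\leq\hom(U,M)$, and by \eqref{eq:fac} equality holds for $M'=tM$.
\end{proof}

\subsection{Bricks and rigid weights}

We need the following form of the main theorem of Mousavand and Paquette. We include their argument to keep the paper self-contained.

\begin{prop}[{\cite[Theorem~A]{MP26}}]\label{prop:MP}
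If $A$ has finitely many bricks in each dimension, then every $g\in K$ is rigid.
\end{prop}
\begin{proof}
Write $g=[P_0]-[P_1]$ and $H=\Hom(P_1,P_0)$, and suppose that no $p\in H$ is rigid. For each $p$ choose a nonzero map $C_p\to Z_p$ of minimal rank. By minimality every nonzero endomorphism of its image is invertible, so the image is a brick of dimension at most $\dim P_0$. There are finitely many such bricks and $H$ is irreducible. Hence one brick $S$ occurs as the image for all $p$ in a dense subset $D\subset H$.

Consider the variety
\[
  Y=\{\,(p,q)\in H\times\Hom(P_0,S)\mid q\text{ is surjective and }qp=0\,\}.
\]
For surjective $q$ the map $p\mapsto qp$ is onto $\Hom(P_1,S)$. Thus $Y$ is a vector bundle over a nonempty open subset of $\Hom(P_0,S)$, and it is irreducible of dimension $\dim H+g(S)$. The projection $Y\to H$ is dominant, so its fibres over a dense open subset of $H$ have dimension $g(S)$. This open subset meets $D$. But the fibre over $p\in D$ is a nonempty open subset of $\Hom(C_p,S)$, which has dimension $g(S)+\hom(S,Z_p)>g(S)$. This is a contradiction.
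\end{proof}

\section{Torsion depth}

In this section we prove the criterion for brick-finiteness, and then give a method for bounding the torsion depth. The algebra $A$ is arbitrary throughout.

\begin{defn}
The \emph{torsion depth} $\td A$ is the supremum of the integers $m$ for which there are a $\tau$-rigid module $U$ and torsion classes $\cT_0\subset\dots\subset\cT_m$ whose torsion submodules satisfy
\[
  t_0U\subsetneq t_1U\subsetneq\dots\subsetneq t_mU.
\]
\end{defn}

\subsection{Torsion-free quotients}

We first determine how the class of $U/tU$ depends on the $g$-vector of $U$. Call a function on $K_\R$ \emph{piecewise linear} if there is a finite fan of closed rational polyhedral cones covering $K_\R$, on each of which the function is linear with rational coefficients. Such functions are continuous and positively homogeneous. They are closed under rational linear combinations, by passing to a common refinement of the fans.

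\begin{prop}\label{prop:PL}
Let $\cT=\Fac T$ for a $\tau$-rigid module $T$. There is a piecewise linear map $\delta\colon K_\R\to K_0(\modu A)_\R$ such that
\[
  \delta(g)=[U/tU]
\]
whenever $U$ is the cokernel of a rigid presentation of class $g$.
\end{prop}
\begin{proof}
We show that three quantities in turn are given by piecewise linear functions of $g$ which do not depend on the choice of $U$.

First fix a module $M$. Its submodules have only finitely many classes in $K_0(\modu A)$, so by Lemma~\ref{lem:rigid} the number $\hom(U,M)$ is the maximum of finitely many integral linear forms in $g$. Letting $M$ run through the indecomposable injectives, we find that $[U]$ is piecewise linear in $g$.

Next fix a module $X$ and a presentation $q$ of class $\gamma$ with $C_q=X$. By \eqref{eq:weight}
\[
  \hom(X,U)=\gamma(U)+\hom(U,Z_q),
\]
and both terms are piecewise linear in $g$ by the first step.

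Finally fix an indecomposable projective $P$. A basis of $\Hom(P,T)$ defines a map $\alpha\colon P\to T'=T^{\oplus a}$, and we put $T''=\coker\alpha$. Any map $P\to tU$ lifts along a surjection $T^{\oplus b}\to tU$, and therefore factors through $\alpha$. This gives an exact sequence
\[
  0\to\Hom(T'',tU)\to\Hom(T',tU)\to\Hom(P,tU)\to0.
\]
Since $T'$ and $T''$ lie in $\cT$, all maps from them to $U$ land in $tU$. Hence
\[
  \hom(P,tU)=\hom(T',U)-\hom(T'',U),
\]
which is piecewise linear by the second step. These numbers are the coordinates of $[tU]$, and the result follows from $[U/tU]=[U]-[tU]$.
\end{proof}

The map $\delta$ gives a test for a real weight to lie in the $g$-fan.

\begin{lem}\label{lem:zero}
Assume that every element of $K$ is rigid. Let $\eta$ be a rational weight, and let $\delta$ be the map of Proposition~\ref{prop:PL} for $\cT_\eta$. If a weight $\theta>\eta$ satisfies $\theta(\delta(\theta))\leq0$, then $\theta$ lies in the $g$-fan.
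\end{lem}
\begin{proof}
A positive multiple of $\eta$ is rigid, so by Lemma~\ref{lem:rigid} the class $\cT_\eta$ has the form required in Proposition~\ref{prop:PL}. Consider the continuous function $Q(g)=g(\delta(g))$ on $K_\R$. If $U$ is the cokernel of a rigid presentation of class $g$, then \eqref{eq:fac} gives
\begin{equation}\label{eq:Q}
  Q(g)=g(U/tU)=\hom(U,U/tU).
\end{equation}
Thus $Q\geq0$ on $K$, and hence on $K_\R$ by homogeneity and continuity. In particular $Q(\theta)=0$.

Take a fan on whose cones $\delta$ is linear. Let $\sigma$ be the cone containing $\theta$ in its relative interior, and let $W$ be the rational subspace spanned by $\sigma$. On $\sigma$ the function $Q$ agrees with a rational quadratic form $Q'$ on $W$. This form has a local minimum at $\theta$, so its differential vanishes there. In other words $\theta$ lies in the radical $W_0\subset W$ of $Q'$. The radical is a rational subspace on which $Q'$ vanishes. We can therefore choose rational weights $\theta_n\in W_0\cap\sigma$ converging to $\theta$, with $\theta_n>\eta$ for all $n$. They satisfy $Q(\theta_n)=0$.

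Let $p_n$ be a rigid presentation whose class is a positive multiple of $\theta_n$, and let $U_n$ be its cokernel. By \eqref{eq:Q} the projection $U_n\to U_n/tU_n$ is zero, so $U_n\in\cT_\eta$. Together with Lemma~\ref{lem:rigid} this gives
\[
  \cT_\eta\subset\cT_{\theta_n}=\Fac U_n\subset\cT_\eta.
\]
Hence $\Fac U_n=\cT_\eta$ and $\Ext^1(U_n,\cT_\eta)=0$ for all $n$. By Theorem~\ref{thm:AS}, only finitely many indecomposables occur as summands of the modules $U_n$. The presentations $p_n$ therefore determine only finitely many cones of the $g$-fan. The union of these cones is closed and contains every $\theta_n$, so it contains $\theta$.
\end{proof}

\subsection{A criterion for brick-finiteness}

The preceding lemma applies as soon as the torsion-free quotients stabilise.

\begin{thm}\label{thm:criterion}
An algebra $A$ is brick-finite if and only if $\td A<\infty$ and $A$ has finitely many bricks in each dimension.
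\end{thm}
\begin{proof}
A brick-finite algebra has finitely many torsion classes by Theorem~\ref{thm:DIJ}, so it satisfies both conditions.

Conversely, assume that $r=\td A$ is finite and that there are finitely many bricks in each dimension. By Proposition~\ref{prop:MP} every element of $K$ is rigid. By Theorem~\ref{thm:DIJ} it suffices to show that an arbitrary weight $\theta$ lies in the $g$-fan.

Choose rational weights $\eta_0<\eta_1<\eta_2<\dots<\theta$ converging to $\theta$. They give an increasing sequence of torsion classes $\cT_{\eta_j}$. Write $t_j$ for their torsion submodules and $\delta_j$ for the maps of Proposition~\ref{prop:PL}, and put $d_j=\delta_j(\theta)$.

We claim that $d_j\neq d_{j+1}$ for at most $r$ values of $j$. Suppose that there are $r+1$ such values. By continuity and homogeneity there is a single $g\in K$ with $\delta_j(g)\neq\delta_{j+1}(g)$ for all of them. If $U$ is the cokernel of a rigid presentation of class $g$, then $t_jU\subsetneq t_{j+1}U$ for these $r+1$ values of $j$. This contradicts $\td A=r$, and the claim follows. Hence there is an index $J$ with $d_j=d_J$ for all $j\geq J$.

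By \eqref{eq:weight}, applied to a rigid presentation of a multiple of $\eta_j$, every module $M$ satisfies $\eta_j(M/t_jM)\leq0$. Thus $\eta_j(\delta_j(g))\leq0$ for all $g\in K$, and hence for all $g\in K_\R$. Taking $g=\theta$ gives $\eta_j(d_J)\leq0$ for every $j\geq J$. Letting $j\to\infty$, we obtain
\[
  \theta(\delta_J(\theta))=\theta(d_J)\leq0.
\]
Now Lemma~\ref{lem:zero}, with $\eta=\eta_J$, shows that $\theta$ lies in the $g$-fan.
\end{proof}

\subsection{Bounding the depth}

We call a module a \emph{$\tau$-quotient} if it has the form $U/tU$ for some $\tau$-rigid module $U$ and some torsion class. The torsion depth is finite whenever all $\tau$-quotients can be resolved in two steps by a fixed module.

\begin{prop}\label{prop:ladder}
Let $V$ be a module with $r$ isomorphism classes of indecomposable summands. Suppose that every $\tau$-quotient $M$ fits into an exact sequence
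\[
  0\to V''\to V'\to M\to0\qquad\text{with }V',V''\in\add V.
\]
Then $\td A\leq r$.
\end{prop}
\begin{proof}
Let $U$ be $\tau$-rigid, and let $\cT_0\subset\dots\subset\cT_m$ be torsion classes with $t_0U\subsetneq\dots\subsetneq t_mU$. Put $U_i=U/t_iU$. For $i\leq j$ we have $\Hom(t_iU,U_j)=0$ because $\cT_i\subset\cT_j$, and $\Ext^1(U,U_j)=0$ by Theorem~\ref{thm:AS}. Applying $\Hom(-,U_j)$ to $0\to t_iU\to U\to U_i\to0$ therefore yields
\begin{equation}\label{eq:semiorth}
  \hom(U_i,U_j)=\hom(U,U_j),\qquad\Ext^1(U_i,U_j)=0\qquad(i\leq j).
\end{equation}

Choose exact sequences $0\to V_i''\to V_i'\to U_i\to0$ as in the statement, and define functions on the class of all modules by
\[
  F_i(N)=\hom(V_i',N)-\hom(V_i'',N).
\]
They lie in the real vector space spanned by the $r$ functions $\hom(X,-)$, where $X$ is an indecomposable summand of $V$. The exact sequence
\[
  0\to\Hom(U_i,N)\to\Hom(V_i',N)\to\Hom(V_i'',N)\to\Ext^1(U_i,N)
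\]
shows that $F_i(N)\leq\hom(U_i,N)$, with equality if $\Ext^1(U_i,N)=0$.

Put $G_i=F_i-F_{i+1}$ for $0\leq i<m$. If $j>i$, then \eqref{eq:semiorth} gives $F_i(U_j)=\hom(U,U_j)=F_{i+1}(U_j)$, so $G_i(U_j)=0$. On the other hand
\[
  G_i(U_i)\ \geq\ \hom(U_i,U_i)-\hom(U_{i+1},U_i)\ >\ 0.
\]
Indeed, the surjection $U_i\to U_{i+1}$ embeds $\Hom(U_{i+1},U_i)$ in $\End(U_i)$, and the image does not contain the identity because this surjection has a nonzero kernel. The matrix $(G_i(U_j))_{0\leq i,j<m}$ is thus triangular with nonzero diagonal. Hence $G_0,\dots,G_{m-1}$ are linearly independent, and $m\leq r$.
\end{proof}

\begin{rem}
The proof is modelled on the standard argument that the members of an exceptional sequence have linearly independent classes. Two-step resolutions by a fixed module are also a known tool for bounding the finitistic dimension, see \cite{IT05,Wei09}.
\end{rem}

In our application the modules over the base algebra can be arbitrarily complicated, since a brick-finite algebra may be wild. The next lemma shows that almost none of them are relevant.

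\begin{lem}\label{lem:quotient}
Let $\bar A=A/I$ be a brick-finite quotient of $A$. Then only finitely many indecomposable $\bar A$-modules occur as direct summands of $\tau$-quotients over $A$.
\end{lem}
\begin{proof}
Let $U$ be a $\tau$-rigid $A$-module and put $\bar U=U/IU$. We first check that $\bar U$ is $\tau$-rigid over $\bar A$. Let $0\to Y\to Y'\to\bar U\to0$ be an exact sequence of $\bar A$-modules with $Y\in\Fac\bar U$. Since $\Ext^1_A(U,Y)=0$, the projection $U\to\bar U$ lifts to $Y'$. The lift vanishes on $IU$, so it splits the sequence. Thus $\bar U$ is $\tau$-rigid by Theorem~\ref{thm:AS}.

Now let $\cT$ be a torsion class of $A$-modules. Then $\cT\cap\modu\bar A$ is a torsion class of $\bar A$-modules, and it defines the same torsion submodule in every $\bar A$-module. Hence $R=\bar U/t\bar U$ is a $\tau$-quotient over $\bar A$. Since $R$ is torsion-free, the surjection $U\to R$ factors through $U/tU$.

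Suppose that an $\bar A$-module $X$ is a direct summand of $U/tU$. Then $X$ is torsion-free and annihilated by $I$, so the composite $U\to U/tU\to X$ factors through $R$. The split surjection $U/tU\to X$ therefore factors through $R$, and $X$ is a direct summand of $R$.

By Theorem~\ref{thm:DIJ}, the algebra $\bar A$ has finitely many torsion classes and finitely many indecomposable $\tau$-rigid modules. Torsion submodules commute with direct sums, so only finitely many indecomposables occur in its $\tau$-quotients.
\end{proof}

\section{Extensions}

In this section we bound the torsion depth of triangular matrix algebras, and then specialise to one-point extensions.

\subsection{Triangular matrix algebras}

Let $B$ and $C$ be algebras, let $E$ be a $B$-$C$-bimodule, and put
\[
  \Lambda=\begin{pmatrix}B&E\\0&C\end{pmatrix}.
\]
A $\Lambda$-module is a triple $M=(N,L,\varphi)$ consisting of a $B$-module $N$, a $C$-module $L$ and a $B$-linear map $\varphi\colon E\otimes_CL\to N$. By adjunction $\varphi$ is the same as a $C$-linear map $L\to\Hom_B(E,N)$. Both $B$ and $C$ are quotients of $\Lambda$, and there is an exact sequence of $\Lambda$-modules
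\begin{equation}\label{eq:canonical}
  0\to N\to M\to L\to0.
\end{equation}

\begin{defn}
An indecomposable $B$-module $N$ is \emph{visible} if $\Hom_B(E,N)\neq0$. An indecomposable $C$-module $L$ is \emph{visible} if $E\otimes_CL\neq0$.
\end{defn}

\begin{lem}\label{lem:visible}
Let $M=(N,L,\varphi)$ be indecomposable with $N\neq0$ and $L\neq0$. Then every indecomposable summand of $N$ and of $L$ is visible.
\end{lem}
\begin{proof}
If $N=N'\oplus N''$ with $\Hom_B(E,N'')=0$, then $\varphi$ takes values in $N'$, so $(N'',0,0)$ is a direct summand of $M$. If $L=L'\oplus L''$ with $E\otimes_CL''=0$, then $(0,L'',0)$ is a direct summand of $M$. In both cases the summand is proper, so it is zero.
\end{proof}

\begin{prop}\label{prop:depth}
If $B$ and $C$ are brick-finite and have finitely many visible modules, then $\td\Lambda<\infty$.
\end{prop}
\begin{proof}
For a $\Lambda$-module $L$, write $\Omega L$ for the kernel of its projective cover over $\Lambda$. Let $V$ be the direct sum of the following $\Lambda$-modules:
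\begin{itemize}
\item the module $\Lambda$;
\item the visible $B$-modules;
\item the modules $\Omega L$, where $L$ is a visible $C$-module;
\item the indecomposable $B$-modules and $C$-modules which occur as summands of $\tau$-quotients over $\Lambda$.
\end{itemize}
This list is finite by assumption and by Lemma~\ref{lem:quotient}. We verify the hypothesis of Proposition~\ref{prop:ladder}. It suffices to treat an indecomposable summand $M=(N,L,\varphi)$ of a $\tau$-quotient.

If $N=0$ or $L=0$, then $M\in\add V$ and we take $V'=M$ and $V''=0$. Otherwise, lift the projective cover $P\to L$ along the surjection in \eqref{eq:canonical}. Together with the inclusion of $N$, this gives an exact sequence
\[
  0\to\Omega L\to N\oplus P\to M\to0.
\]
Its first two terms lie in $\add V$ by Lemma~\ref{lem:visible}, because $\Omega$ commutes with direct sums.
\end{proof}

\begin{thm}\label{thm:triangular}
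Suppose that $B$ and $C$ have finitely many visible modules and both satisfy \eqref{eq:bBT}. Then $\Lambda$ satisfies \eqref{eq:bBT}.
\end{thm}
\begin{proof}
Assume that $\Lambda$ has finitely many bricks in each dimension. The same then holds for its quotients $B$ and $C$, so these are brick-finite by \eqref{eq:bBT}. Proposition~\ref{prop:depth} gives $\td\Lambda<\infty$, and hence $\Lambda$ is brick-finite by Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{One-point extensions}

We now take $C=k$, so that $\Lambda=B[E]$. The link between families of bricks and strict pairs is the dimension count behind the conjecture in \cite{Wan26}, which we spell out.

\begin{lem}\label{lem:count}
The type $(N,\ell)$ of a mixed brick is admissible. It is strict if and only if there are infinitely many bricks of this type.
\end{lem}
\begin{proof}
Let $(N,L,\varphi)$ be a mixed brick. By Lemma~\ref{lem:visible}, $N$ is a sum of visible modules. The map $L\to\Hom_B(E,N)$ is injective, since its kernel is a proper direct summand of the brick. The brick is therefore given by a point of the Grassmannian
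\[
  X=\Gr_\ell\big(\Hom_B(E,N)\big),
\]
which is irreducible and whose dimension is the right-hand side of \eqref{eq:admissible}.

Two points of $X$ give isomorphic modules exactly when they lie in the same orbit of $\Aut_B(N)$. The stabiliser of a point is the automorphism group of the corresponding module. Hence the bricks are the points whose stabiliser has the smallest possible dimension, namely $1$. They form a nonempty open subset $X^\circ\subset X$, and every orbit in $X^\circ$ has dimension $\dim\End_B(N)-1$. This proves \eqref{eq:admissible}.

If equality holds, then every orbit in $X^\circ$ is open and dense, so there is only one. If the inequality is strict, then finitely many orbits cannot cover $X^\circ$.
\end{proof}

\begin{thm}\label{thm:wang}
Let $B$ be brick-finite and $E$-visible finite. Then the following are equivalent:
\begin{enumerate}
\item $B[E]$ is brick-infinite;
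\item $B[E]$ has infinitely many mixed bricks of one type;
\item there is a realized strict admissible pair.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions (2) and (3) are equivalent by Lemma~\ref{lem:count}, and (2) implies (1).

Assume (1). The algebras $B$ and $k$ are brick-finite, so they satisfy \eqref{eq:bBT}, and each has finitely many visible modules. By Theorem~\ref{thm:triangular}, $B[E]$ has infinitely many bricks of some dimension $d$. A brick which is not mixed is a brick over $B$ or over $k$, so all but finitely many of these bricks are mixed. The type $(N,\ell)$ of a mixed brick of dimension $d$ satisfies $\dim N+\ell=d$, where $N$ is a direct sum of visible modules. There are only finitely many such types, so one of them occurs infinitely often. This is (2).
\end{proof}

\begin{cor}
Let $B$ be brick-finite and $E$-visible finite. Then $B[E]$ is brick-finite if and only if every mixed brick is determined up to isomorphism by its dimension and its restriction to $B$.
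\end{cor}
\begin{proof}
The dimension and the restriction to $B$ carry the same information as the type. By the proof of Lemma~\ref{lem:count}, a realized pair is the type of exactly one brick if it is not strict, and of infinitely many if it is strict. The claim now follows from Theorem~\ref{thm:wang}.
\end{proof}

\end{document}
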